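# TWO-PARABOLIC $T$-SCHOTTKY GROUPS AND NON-CROSSING CIRCLES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilman and Waterman determined which groups generated by two parabolic Möbius transformations are classical $T$-Schottky, and which are non-separating disjoint circle groups. Each class is bounded in the parameter plane by two arcs of parabolas.

We give a short proof of their theorem, allowing arbitrary generators for the defining circles, as they do. The images of these circles under the group never cross. Selecting four of them leads directly to the sharp inequality for each class.

## 1 Introduction

This note concerns two classes of groups, each defined by a family of disjoint discs. A *disc* is an open round disc in $\hat{\mathbb C}$, possibly a half-plane. We write $D^*=\hat{\mathbb C}\setminus\overline D$. Disjoint discs may be tangent.

### 1.1 $T$-Schottky groups

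**Definition 1.1.**

- A Möbius transformation $A$ **pairs** the disc $D'$ with the disc $D$ if $D'\cap D=\emptyset$ and $A(D'^*)=D$.
- A group is **marked classical $T$-Schottky** on the generators $A_1,\dots,A_n$ if there are $2n$ pairwise disjoint discs $D_i',D_i$ such that $A_i$ pairs $D_i'$ with $D_i$.
- A group is **classical $T$-Schottky** if it has *some* generating set of this kind.

Marden [7] proved that some Schottky groups cannot be defined by disjoint circles, and Yamamoto [8] gave an example. Hidalgo and Maskit [4] studied the corresponding question when the circles may touch at parabolic fixed points.

Gilman and Waterman [3] allowed all tangencies and settled the question for groups with two parabolic generators. Their theorem is the starting point of Gilman [2]. We know of no proof of it other than the original one.

### 1.2 Non-separating disjoint circle groups

The second class was introduced by Gilman [1]. A *half-turn* is a Möbius transformation of order two. It is conjugate to $z\mapsto -z$, so it exchanges the two sides of every circle through its fixed points.

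**Definition 1.2.** The group $\langle A,B\rangle$ is **marked nsdc** if $A=H_1H_0$ and $B=H_2H_0$ for half-turns $H_0,H_1,H_2$, and there are pairwise disjoint discs $D_0,D_1,D_2$ with both fixed points of $H_i$ on $\partial D_i$. A group is **nsdc** if it is marked nsdc on *some* pair of generators.

The axis of $H_0$ is then the common perpendicular of the axes of $A$ and $B$, and the six fixed points form what [3] calls the ortho-end of the pair. So this is the definition used there.

We prove the main theorem of [3] for both classes. It is stated as Theorem 4.1 below.

## 2 Method

The difficulty is that the generators attached to the discs need not be the two given parabolics $S$ and $T$. For $T$-Schottky groups, the proof in [3] locates the parabolic fixed points on the Schottky domain, examines the possible tangencies, and eliminates words according to their length. It then optimizes three geometric parameters in succession.

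We work instead with *all* the images of the given circles. Unless a parabolic is conjugate to a side pairing, its fixed point lies on two families of these circles, and one family avoids any other prescribed point. If this applies to both $S$ and $T$, we read off disjoint discs for $S$ and $T$ at once. If not, we may take $T$ to be a side pairing, and then $S=T^kB$ for another side pairing $B$. A single estimate finishes both cases. For nsdc groups, four explicit half-turns select the circles we need.

The one outside result we use is Nielsen's theorem on generating pairs of a free group, and only for nsdc groups.

Several ingredients are not new. Lemma 3.1 is Klein's ping-pong argument. Hidalgo and Maskit [4] also obtain obstructions from translates of the defining curves through two parabolic fixed points. The arguments with free generators in Lemmas 5.1 and 6.1 are standard (compare [6]). From [3] we take the configurations that prove sufficiency, the comparison of two tangent discs with the width of a strip, and the use of a line of centers in case (ii) of Theorem 6.3.

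## 3 Preliminaries

### 3.1 Words and circles

We treat both kinds of configuration together. In Definition 1.1, with $n\ge2$, the *letters* are the $2n$ symbols $A_i^{\pm1}$. In Definition 1.2 they are $H_0,H_1,H_2$, each its own inverse. In either case the discs can be indexed by the letters so that
$$g(D_{g^{-1}}^*)=D_g .$$
There are at least three discs, so $D_h\subsetneq D_g^*$ whenever $h\ne g$.

Let $\Gamma$ be the group generated by the letters, let $C_g=\partial D_g$, and let $\mathcal C$ be the set of all $\Gamma$-images of the circles $C_g$. Two circles *cross* if they are neither equal, tangent nor disjoint. A word is *reduced* if no letter is followed by its inverse.

**Lemma 3.1.** *Let $W=g_1\cdots g_k$ be a reduced word with $k\ge1$.*

1. *$W(D^*_{g_k^{-1}})\subset D_{g_1}$, and the inclusion is proper if $k\ge2$.*
2. *$W\neq1$. Hence each element of $\Gamma$ is given by exactly one reduced word.*
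3. *No two circles of $\mathcal C$ cross.*
4. *If $W(C_h)=C_h$ for a letter $h$, then $W=h$.*

**Proof.** Part (1) follows by induction from $D_{g_2}\subsetneq D^*_{g_1^{-1}}$. For (2), choose a letter $h\neq g_1,g_k^{-1}$. Then $W$ moves $D_h$ into $D_{g_1}$.

Let $K$ be the closure of $W(D^*_{g_k^{-1}})$. For every letter $h$, the circle $C_h$ misses $D_{g_k^{-1}}$, so
$$W(C_h)\subset K\subset\overline{D_{g_1}} .$$
Thus $W(C_h)$ crosses none of the circles $C_g$. These do not cross one another either, and (3) follows by $\Gamma$-invariance.

If $W(C_h)=C_h$, then, since $C_h$ misses $D_{g_1}$, the same inclusions force $C_h=C_{g_1}$ and $K=\overline{D_{g_1}}$. Hence $h=g_1$ and, by (1), $k=1$. $\square$

### 3.2 Parabolic elements

**Lemma 3.2.** *If a parabolic $P$ pairs $D'$ with $D$, then its fixed point $p$ lies on both $\partial D'$ and $\partial D$.*

**Proof.** We have $P(D)\subset P(D'^*)=D$, and $P^j(z)\to p$ for every $z$. So $p\in\overline D$. Using $P^{-1}$ gives $p\in\overline{D'}$. Since the open discs are disjoint, $p$ lies in neither. $\square$

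If $P$ is a translation, a **strip of $P$** is the open region between a line $\ell$ and $P(\ell)\ne\ell$. The two half-planes outside such a strip are paired by $P$. By Lemma 3.2, any two discs paired by $P$ with distinct boundaries arise in this way.

**Lemma 3.3.** *Let $\Gamma$ be marked classical $T$-Schottky, and let $P\in\Gamma$ be a parabolic that is not conjugate in $\Gamma$ to a letter. If $q$ is not fixed by $P$, then $P$ pairs two discs whose boundaries belong to $\mathcal C$ and whose closures miss $q$.*

**Proof.** After conjugating in $\Gamma$, we may assume that $P=g_1\cdots g_k$ is reduced, with $k\ge2$ and $g_1\ne g_k^{-1}$. Put $E=D^*_{g_k^{-1}}$. By Lemma 3.1(1),
$$P(E)\subsetneq D_{g_1}\subsetneq E .$$
Choose a coordinate in which $P$ is a translation. Since $P$ pairs $E^*$ with $P(E)$, both $E$ and $P(E)$ are half-planes. Hence so is $D_{g_1}$, and the line $C_{g_1}$ lies strictly between the parallel lines $\partial E$ and $P(\partial E)$.

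The two families of lines $\{P^j(\partial E)\}_{j\in\mathbb Z}$ and $\{P^j(C_{g_1})\}_{j\in\mathbb Z}$ therefore share no finite point, and one of them misses $q$. Two consecutive lines of that family bound a strip of $P$ containing $q$. Take the half-planes outside this strip. $\square$

## 4 Two parabolic generator groups

### 4.1 The parameter

As in Lyndon and Ullman [5], we conjugate two parabolics with distinct fixed points to
$$S(z)=\frac{z}{z+1},\qquad T(z)=z+2\lambda,\qquad \lambda=x+iy\ne0,$$
and write $G_\lambda=\langle S,T\rangle$. Changing the sign of $\lambda$ inverts $T$ and leaves the group unchanged.

We denote the dot product by $z\cdot w=\operatorname{Re}(z\bar w)$. For all $u,v\in\mathbb C$, writing $2\operatorname{Re}u=\bar u+u$ gives
$$2(\operatorname{Re}u)(\lambda\cdot v)=\operatorname{Re}(\lambda\bar u\bar v)+\operatorname{Re}(\lambda u\bar v).\tag{4.1}$$

### 4.2 Summary of main results

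Let $\mathcal{NSDC}$ and $c\mathcal S$ be the sets of $\lambda\neq0$ for which $G_\lambda$ is nsdc and classical $T$-Schottky, respectively.

**Theorem 4.1** (Gilman and Waterman [3, Theorem 4.2])**.**

1. $\mathcal{NSDC}=\{\lambda:|\lambda|+|x|\ge4\}$, *and* $\partial(\mathcal{NSDC})=\{(x,y):y^2=16-8|x|\}$.
2. $c\mathcal S=\{\lambda:|\lambda|+|y|\ge2\}$, *and* $\partial(c\mathcal S)=\{(x,y):|y|=1-x^2/4\}$.

The two sets are identified in Theorems 5.2 and 6.3. Since $|\lambda|+|x|$ and $|\lambda|+|y|$ are norms on $\mathbb R^2$, their boundaries are the curves $|\lambda|=4-|x|$ and $|\lambda|=2-|y|$. Squaring gives the stated equations. It introduces no extra points, because those equations force $|x|\le2$ and $|y|\le1$, respectively.

## 5 NSDC groups

### 5.1 Change of generators

We use Nielsen's theorem [6, Section 3.2]: *every generating pair of the free group on $A,B$ is obtained from $(A,B)$ by finitely many moves that replace $(U,V)$ by $(V,U)$, $(U^{-1},V)$ or $(U,UV)$.*

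**Lemma 5.1.** *If $G_\lambda=\langle A,B\rangle$ is marked nsdc, then $\Gamma=\langle H_0,H_1,H_2\rangle$ contains the half-turn $H(z)=-z$.*

**Proof.** For $i=1,2$, the map $H_iH_0$ pairs $H_0(D_i)\subset D_0$ with $D_i$. So $G_\lambda$ is marked classical $T$-Schottky on $A,B$, and it is free on $A,B$ by Lemma 3.1(2).

Conjugation by $H_0$ inverts both $A$ and $B$. If conjugation by a half-turn $J\in\Gamma$ inverts both members of a generating pair $(U,V)$, then $UJ\in\Gamma$ is a half-turn that does the same for $(U,UV)$. By Nielsen's theorem, some half-turn in $\Gamma$ inverts both $S$ and $T$. It must fix their fixed points $0$ and $\infty$, so it is $H$. $\square$

### 5.2 The four circles

**Theorem 5.2.** *$G_\lambda$ is nsdc if and only if $|\lambda|+|x|\ge4$. In that case it is marked nsdc on $S,T$ or on $S,T^{-1}$.*

**Proof.** Suppose that $G_\lambda$ is nsdc. The reduced word of a half-turn $J\in\Gamma$ equals its own reverse, so $J=WhW^{-1}$ for some letter $h$. The circle $W(C_h)\in\mathcal C$ passes through both fixed points of $J$. By Lemma 3.1(4), $J$ is the only non-trivial element of $\Gamma$ preserving it.

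By Lemma 5.1, $\Gamma$ contains the four half-turns
$$H(z)=-z,\qquad T^{\pm1}H(z)=\pm2\lambda-z,\qquad SH(z)=\frac z{z-1}.$$
We obtain four distinct members of $\mathcal C$: a line $L$ through $0$, lines $L_\pm$ through $\pm\lambda$, and a circle $C$ through $0$ and $2$. They do not cross. Hence the three lines are parallel, and $C$ is a Euclidean circle tangent to $L$ at $0$ and lying between $L_-$ and $L_+$.

Let $C$ have radius $r$ and center $ru$, where $|u|=1$. Since $2\in C$, we have $r\operatorname{Re}u=1$. The lines $L_\pm$ are at distance $|\lambda\cdot u|$ from $L$, so $2r\le|\lambda\cdot u|$. By (4.1),
$$4\le2(\operatorname{Re}u)\,|\lambda\cdot u|=|\operatorname{Re}(\lambda\bar u^2)+x|\le|\lambda|+|x| .$$

Conversely, suppose that $|\lambda|+|x|\ge4$, and choose the sign of $\lambda$ so that $x\ge0$. Take $u$ with $u^2=\lambda/|\lambda|$ and $\operatorname{Re}u>0$, and put $r=1/\operatorname{Re}u$. By (4.1), $\lambda\cdot u=r(|\lambda|+x)/2\ge2r$. Therefore the discs
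$$\{z\cdot u<0\},\qquad\{|z-ru|<r\},\qquad\{z\cdot u>\lambda\cdot u\}$$
are disjoint. Their boundaries contain the fixed points of $H$, $SH$ and $TH$, respectively, so $\langle S,T\rangle$ is marked nsdc. $\square$

## 6 $T$-Schottky groups

### 6.1 Change of generators

**Lemma 6.1.** *Let $G_\lambda$ be classical $T$-Schottky. After changing the sign of $\lambda$ if necessary, there is a strip $\Sigma$ of $T$ such that $S$ pairs a disc $D'\subset\Sigma$ with a disc $D$, where either*

(i) $D\subset\Sigma$, *or*

(ii) $D\subset T(\Sigma)$ *and* $D\cap T(D')=\emptyset$.

**Proof.** Fix a configuration as in Definition 1.1. The group is not cyclic, so $n\ge2$. It is free of rank $n$ by Lemma 3.1(2) and has two generators, so $n=2$.

*Suppose that neither $S$ nor $T$ is conjugate in $G_\lambda$ to a letter.* Lemma 3.3, with $P=T$ and $q=0$, gives a strip $\Sigma$ of $T$ that contains $0$ and has its edges in $\mathcal C$. With $P=S$ and $q=\infty$, it gives two bounded discs paired by $S$ with boundaries in $\mathcal C$. These boundaries pass through $0$ and do not cross the edges of $\Sigma$. So both discs lie in $\Sigma$, which is (i).

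*Suppose that $S$ or $T$ is conjugate in $G_\lambda$ to a letter.* We may move the configuration by any Möbius transformation that normalizes $G_\lambda$; this conjugates the letters. Conjugation by $z\mapsto2\lambda/z$ exchanges $S$ and $T$. We may therefore assume that the letters are $T^{\pm1}$ and $B^{\pm1}$.

Write $S=T^lWT^m$, where $W$ is a reduced word whose first and last letters lie in $\{B,B^{-1}\}$. The reduced word of each non-zero power of $W$ has the same property and is at least as long as $W$. So there is no cancellation between the factors of an alternating product of non-zero powers of $T$ and $W$. Since $G_\lambda=\langle T,W\rangle$, the letter $B$ is such a product, and it follows that $W=B^{\pm1}$.

Rename the letters so that $W=B$, and move the configuration by $T^{-m}$. In the new letters $S=T^kB$. Choose the sign of $\lambda$ so that $k\ge0$.

The half-planes $D_{T^{-1}}$ and $D_T$ bound a strip $\Sigma$ of $T$, which contains $D_{B^{-1}}$ and $D_B$. Thus $S$ pairs
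$$D'=D_{B^{-1}}\subset\Sigma\qquad\text{with}\qquad D=T^k(D_B)\subset T^k(\Sigma).$$
These discs touch at $0$ by Lemma 3.2, so $k\le1$. If $k=0$ we have (i). If $k=1$ we have (ii), because $D_B\cap D_{B^{-1}}=\emptyset$. $\square$

### 6.2 Two tangent discs

By Lemma 3.2, bounded discs paired by $S$ are externally tangent at $0$. They therefore have the form
$$D'=\{|z+r'u|<r'\},\qquad D=\{|z-ru|<r\},\qquad |u|=1,\quad r,r'>0.\tag{6.1}$$

**Lemma 6.2.** *For the discs (6.1), $S$ pairs $D'$ with $D$ if and only if $1/r+1/r'=2\operatorname{Re}u$.*

**Proof.** In the coordinate $w=2u/z$, we have $D'^*=\{\operatorname{Re}w>-1/r'\}$ and $D=\{\operatorname{Re}w>1/r\}$, and $S$ becomes $w\mapsto w+2u$. $\square$

**Theorem 6.3.** *$G_\lambda$ is classical $T$-Schottky if and only if $|\lambda|+|y|\ge2$. In that case it is marked classical $T$-Schottky on $S,T$.*

**Proof.** Suppose that $G_\lambda$ is classical $T$-Schottky. Take $\Sigma,D',D$ from Lemma 6.1. The discs lie in strips, so they are bounded and have the form (6.1). Put $\tau=(r+r')u/2$. The centers differ by $2\tau$, the radii add up to $2|\tau|$, and Lemma 6.2 gives
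$$\operatorname{Re}\tau=\frac14(r+r')\Big(\frac1r+\frac1{r'}\Big)\ge1 .$$
We claim that some unit vector $v$ satisfies
$$\lambda\cdot v\ge|\tau|+|\tau\cdot v| .\tag{6.2}$$

In case (i), let $v$ be the unit normal to $\Sigma$ for which the width of $\Sigma$ is $2\lambda\cdot v$. The discs project to the line $\mathbb Rv$ as intervals of half-lengths $r$ and $r'$, with midpoints $2|\tau\cdot v|$ apart. The width is therefore at least $2|\tau|+2|\tau\cdot v|$, which is (6.2).

In case (ii), the common edge of $\Sigma$ and $T(\Sigma)$ separates $D'$ from $D$, so it is their common tangent at $0$. Both strips thus have width $2\lambda\cdot u\ge2\max(r,r')\ge2|\tau|$, whence $(\lambda-\tau)\cdot\tau\ge0$. The centers of the disjoint discs $T(D')$ and $D$ differ by $2(\lambda-\tau)$, whence $|\lambda-\tau|\ge|\tau|$. Take $v=(\lambda-\tau)/|\lambda-\tau|$. Then $\tau\cdot v\ge0$ and $\lambda\cdot v=|\lambda-\tau|+\tau\cdot v$, which gives (6.2).

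Now (4.1) and (6.2) yield
$$\begin{aligned}
2\,\lambda\cdot v\le2(\operatorname{Re}\tau)(\lambda\cdot v)
&=\operatorname{Re}(\lambda\bar\tau\bar v)-y\operatorname{Im}(\tau\bar v)+x\,(\tau\cdot v)\\
&\le(|\lambda|+|y|)\,|\tau|+|x|\,|\tau\cdot v|\\
&\le(|\lambda|+|y|)\,(\lambda\cdot v).
\end{aligned}$$
Dividing by $\lambda\cdot v>0$ gives $|\lambda|+|y|\ge2$.

Conversely, suppose that $|\lambda|+|y|\ge2$, and choose the sign of $\lambda$ so that $y\ge0$. Take $u$ with $u^2=-i\lambda/|\lambda|$ and $\operatorname{Re}u>0$, and put $v=iu$ and $r=r'=1/\operatorname{Re}u$. By Lemma 6.2, $S$ pairs the discs (6.1). By (4.1),
$$\lambda\cdot v=r(|\lambda|+y)/2\ge r .$$
The centers $\pm ru$ lie on the line $z\cdot v=0$, so both discs lie in $\{|z\cdot v|<\lambda\cdot v\}$, which is a strip of $T$. Together with the two half-planes outside this strip, they show that $\langle S,T\rangle$ is marked classical $T$-Schottky. $\square$

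This completes the proof of Theorem 4.1. When $S$ and $T$ are represented in $SL(2,\mathbb C)$ by matrices of trace $2$, we have $\operatorname{tr}(ST)-2=2\lambda$. So we also recover the conjugacy invariant statements [3, Theorems 5.14 and 6.19].

**Corollary 6.4.** *Let $S,T\in SL(2,\mathbb C)$ have trace $2$ and no common fixed point, and put $\rho=\operatorname{tr}(ST)-2$. Then $\langle S,T\rangle$ is nsdc if and only if $|\rho|+|\operatorname{Re}\rho|\ge8$, and it is classical $T$-Schottky if and only if $|\rho|+|\operatorname{Im}\rho|\ge4$.*
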